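\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\J}{{\bf J}}
\newcommand{\A}{{\bf A}}
\newcommand{\m}{{\bf m}}
\newcommand{\bb}{{\bf b}}
\newcommand{\C}{{\bf C}}
\newcommand{\W}{\bm{W}}
\newcommand{\D}{\bm{D}}
\newcommand{\X}{\bm{\chi}}

\begin{document}

\title{Sharp limits on thermal spin flips in atom chips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in the eddy-current approximation, all the spin-flip spectra that non-magnetic Ohmic conductors confined to a given region can induce in a nearby atom. They are fixed by one magnetostatic quantity, the image field of a perfect conductor filling the region. This yields the best possible lower bound on the lifetime that is independent of shape and material, and for a planar chip we exhibit a film that attains it exactly. When the conductivity is limited we obtain a stronger bound in closed form, which takes over as soon as the skin depth exceeds the atom-surface distance. A frequency-integrated bound is derived from the full Maxwell equations. The results are applied to the slab and the 2-layer wire studied by Rekdal {\it et al.} [Phys. Rev. A {\bf 70}, 013811 (2004)].
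\end{abstract}

\maketitle

\section{Introduction}

Atom chips hold cold atoms within micrometers of patterned metal. Thermal currents in the metal generate magnetic noise, which flips the atomic spins and empties the trap \cite{henkel_99,jones_03}. The same noise relaxes spin qubits in solids \cite{kolkowitz_15}. Rekdal, Scheel, Knight, and Hinds \cite{rekdal_04} expressed the flip rate near an arbitrary body through its Green tensor and evaluated it for a 2-layer wire. From this example and from the slab they inferred that the lifetime is shortest when the skin depth $\delta$ is comparable with the atom-surface distance $d$.

Rates and noise spectra are now known for films \cite{scheel_05}, superconductors \cite{super}, microstructures \cite{henkel_05}, and objects smaller than the skin depth \cite{kenny_21}. They can be computed numerically for any given shape, in good agreement with experiment \cite{iivanainen_21,clayton_26}. Each such calculation concerns one structure. Limits valid for all shapes have been developed in nanophotonics \cite{miller_16,later_bounds,shim_19}, but at a single frequency they refer to a specified material. The closed-form limit of Ref.~\cite{miller_16}, for example, grows in proportion to the conductivity. The material-independent sum rule of Ref.~\cite{shim_19} says that the scattered part of the magnetic density of states integrates to zero, which does not by itself restrict the rate in any finite band.

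Here we find exactly which rates are possible when both the shape and the conductivity are arbitrary. We start from two known facts: eddy currents can be expanded in relaxation modes, and their high-frequency response is that of a perfect conductor \cite{iivanainen_21,tamburrino_21,ledger_19}. Together these give a sum rule, which expresses equipartition, an idea long used for magnetic noise \cite{harding_68}. Our main result is the converse, that the mode expansion and the sum rule are the {\it only} restrictions on the spectrum, for any three-dimensional region. The closest precedents that we know are the characterizations of the response of a horizontally layered earth \cite{parker_80} and of two-dimensional composites \cite{milton_22}. We also find an extremal planar chip explicitly, and we replace the skin-depth rule of Ref.~\cite{rekdal_04} by an inequality valid for every pattern of metal.

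The plan is as follows. Section \ref{basic} collects the basic equations. In Section \ref{bounds} we derive the bounds, and in Section \ref{converse} we show that every spectrum allowed by the sum rule occurs, leaving the construction of the conductors to Appendix \ref{wires}. Section \ref{chip} gives explicit formulas for a planar chip and a layered wire. Section \ref{maxwell} includes retardation and resonances. Numerical examples follow in Section \ref{numbers} and conclusions in Section \ref{conclusions}.

\section{Basic equations and relaxation modes}
\label{basic}

Let a magnetic dipole $\m e^{st}$ be placed at the position ${\bf r}_A$ of the atom, outside a non-magnetic, reciprocal body. We write the field that the body returns to ${\bf r}_A$ as $-\X(s)\m e^{st}$ and define the real symmetric tensor
\begin{equation}
\D(\omega)=-\,\text{Im}\,\X(-i\omega)\,.
\end{equation}
This is $\mu_0$ times the imaginary part of the double curl of the scattering Green tensor. The spin-flip rate of Ref.~\cite{rekdal_04} then reads
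\begin{equation}
\label{rate}
\Gamma=\frac{2}{\hbar}\,(\overline n_{\rm th}+1)\;
\bm\mu^*\cdot[\D(\omega)+\D^0(\omega)]\bm\mu\,.
\end{equation}
Here $\bm\mu$ is the transition moment, $\overline n_{\rm th}$ is the thermal occupation number at the transition frequency $\omega$, and $\D^0=\mu_0\omega^3\bm U/6\pi c^3$, with $\bm U$ the unit dyad. The free-space term $\D^0$ is minute, and we omit it until Section \ref{maxwell}. Inequalities between tensors are meant in the sense of quadratic forms. Since the tensors are real and symmetric, it is enough to prove them for real $\m$.

Until Section \ref{maxwell} we also neglect the displacement current. This eddy-current approximation \cite{ammari_00} is the usual one for magnetic near-field noise. It requires the structure to be small compared with the wavelength and to have no capacitive resonance near or below $\omega$.

The metal occupies a bounded region $V$, in which the conductivity $\sigma({\bf r})$ lies between two positive constants. It may be a symmetric tensor. We call a current density {\it admissible} if it is square integrable, vanishes outside $V$, is free of divergence, and has no normal component at the surface. Let $\A[\J]$ be its vector potential in the Coulomb gauge and $\bb[\J]$ its magnetic field at ${\bf r}_A$. The inductance and resistance forms are
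\begin{align}
L(\J',\J)&=\int d^3{\bf r}\;\J'\cdot\A[\J]\,,\\
R(\J',\J)&=\int_V d^3{\bf r}\;\J'\cdot\sigma^{-1}\J\,.
\end{align}
Both are symmetric and positive. We write $\|\J\|^2=L(\J,\J)$, which is twice the magnetic energy.

The induced current obeys $\sigma^{-1}\J=-s(\A_\m+\A[\J])-\nabla\Phi$, where $\A_\m$ is the vector potential of the dipole. We multiply by an admissible $\J'$ and integrate. The gradient drops out, and reciprocity gives $\int\J'\cdot\A_\m=\m\cdot\bb[\J']$. Hence
\begin{equation}
\label{weak}
R(\J',\J)+sL(\J',\J)=-s\,\m\cdot\bb[\J']\,.
\end{equation}
The kernel $1/|{\bf r}-{\bf r}'|$ defines a compact operator on $V$. There is therefore a complete set of real admissible modes ${\bf j}_n$, with decay rates $\lambda_n>0$, such that \cite{tamburrino_21}
\begin{equation}
L({\bf j}_n,{\bf j}_{n'})=\delta_{nn'}\,,\quad
R({\bf j}_n,{\bf j}_{n'})=\lambda_n\delta_{nn'}\,.
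\end{equation}
Solving \eq{weak} in this basis, with $\bb_n=\bb[{\bf j}_n]$, we obtain
\begin{align}
\label{chi}
\X(s)&=\sum_n\frac{s}{s+\lambda_n}\;\bb_n\otimes\bb_n\,,\\
\label{D}
\D(\omega)&=\sum_n\frac{\lambda_n\omega}{\lambda_n^2+\omega^2}\;\bb_n\otimes\bb_n\,.
\end{align}
For real $s>0$, maximizing over each mode amplitude separately shows that
\begin{equation}
\label{var}
\m\cdot\X(s)\m=\max_\J\Big\{2\m\cdot\bb[\J]-\|\J\|^2-\frac{R(\J,\J)}{s}\Big\}.
\end{equation}
An infinite slab or wire is understood as the limit of its finite parts, and the sums then become integrals over $\lambda$.

\section{Derivation of the bounds on the spin flip rate}
\label{bounds}

Suppose we know only that the metal lies in a region $\Omega$ at a positive distance $d$ from the atom. We take $\Omega$ to be a bounded, connected Lipschitz domain or an increasing union of such domains, for instance a half-space. Let ${\cal H}$ be the completion, in the norm $\|\cdot\|$, of the currents admissible in these domains.

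The field of any such current is harmonic within a distance $d$ of the atom. The mean-value property gives $|\bb[\J]|^2\le3\mu_0\|\J\|^2/4\pi d^3$, so $\bb$ is continuous on ${\cal H}$. Consequently there is a unique $\C_\m\in{\cal H}$, linear in $\m$, with
\begin{equation}
\label{riesz}
\m\cdot\bb[\J]=L(\C_\m,\J)\quad\text{for all }\J\in{\cal H}\,.
\end{equation}
Comparison with \eq{weak} at $R=0$ identifies $-\C_\m$ as the screening current of a perfect conductor filling $\Omega$. Its field at the atom is $-\W\m$, where
\begin{equation}
\m'\cdot\W\m=L(\C_{\m'},\C_\m)\,.
\end{equation}
We call $\W$ the image tensor of $\Omega$. It is positive definite, because small loops in $\Omega$ can produce a field at ${\bf r}_A$ in any direction.

By \eq{riesz}, the numbers $\m\cdot\bb_n$ are the components of $\C_\m$ along the orthonormal modes. Bessel's inequality and \eq{D} give the sum rule
\begin{equation}
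\label{sum}
\frac2\pi\int_0^\infty\frac{d\omega}{\omega}\,\D(\omega)
=\sum_n\bb_n\otimes\bb_n\le\W\,.
\end{equation}
Equality holds when the metal fills $\Omega$, whatever its conductivity profile, since the modes then span ${\cal H}$. As $2\lambda\omega\le\lambda^2+\omega^2$, we also have
\begin{equation}
\label{ceiling}
\D(\omega)\le\tfrac12\W\,,\qquad
\Gamma\le\frac{\overline n_{\rm th}+1}{\hbar}\;\bm\mu^*\cdot\W\bm\mu\,.
\end{equation}

The ceiling (\ref{ceiling}) does not depend on Ohm's law. Let $R$ in \eq{weak} be replaced by any symmetric impedance form, possibly nonlocal, with $Z(\J^*,\J)=R'-i\omega L'$ and $R',L'\ge0$. This includes Drude metals and two-fluid superconductors, where $L'$ is the kinetic inductance. Put $\chi=\m\cdot\X(-i\omega)\m$ and $W=\m\cdot\W\m$. The choice $\J'=\J^*$ gives $\chi^*=L(\J^*,\J)+L'+iR'/\omega$. Since $\chi=-L(\C_\m,\J)$, the Schwarz inequality yields
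\begin{equation}
|\chi|^2\le W\,L(\J^*,\J)\le W\,\text{Re}\,\chi\,.
\end{equation}
Thus $|\chi-W/2|\le W/2$, and \eq{ceiling} follows again.

We now return to Ohmic metals and suppose that $\sigma({\bf r})\le\sigma_0$. Let $\X_0$ be the response when $\Omega$ is filled with conductivity $\sigma_0$. The two rates cannot be compared directly, because removing metal may increase the noise. At real $s$, however, removing metal restricts the currents in \eq{var} and lowering $\sigma$ increases $R$, so that $\X(s)\le\X_0(s)$. This is a form of the monotonicity principle of eddy-current tomography \cite{tamburrino_21}. To transfer it to real frequencies we note that, for any $x>0$,
\begin{equation}
\frac{\lambda^2+x\lambda\omega}{\lambda^2+\omega^2}\le\frac{1+\sqrt{1+x^2}}{2}\,,
\end{equation}
the right-hand side being the larger eigenvalue of the quadratic form in the numerator. Multiplying by $\omega/(\lambda+x\omega)$ and summing over the modes, we find
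\begin{equation}
\label{compare}
\D(\omega)\le\frac{1+\sqrt{1+x^2}}{2x}\;\X_0(x\omega)\,.
\end{equation}
One calculation for the solid body therefore bounds the rate for everything that can be cut out of it.

A closed form follows from the modes of the solid body. Their weights $(\m\cdot\bb_n)^2/W$ sum to one. Let $y$ be the mean of $\omega/\lambda_n$ with these weights, that is,
\begin{equation}
\label{y}
y=\lim_{x\to0}\frac{\m\cdot\X_0(x\omega)\m}{xW}\,.
\end{equation}
Since $s/(s+\lambda)$ is concave in $1/\lambda$, Jensen's inequality gives $\m\cdot\X_0(x\omega)\m\le Wxy/(1+xy)$. We insert this in \eq{compare}, choosing $x=2y/(1-y^2)$ if $y<1$ and letting $x\to\infty$ otherwise. The result is
\begin{equation}
\label{closed}
\m\cdot\D(\omega)\m\le W\times
\begin{cases}
y/(1+y^2)\,,&y\le1\,,\\
1/2\,,&y\ge1\,.
\end{cases}
\end{equation}
As $\sigma_0\to0$ the solid body has $\m\cdot\D\m\sim yW$, so the bound is asymptotically exact for poor conductors. The next Section shows that it is also exact as $\sigma_0\to\infty$.

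\section{The attainable spectra}
\label{converse}

Choose any rates $\lambda_1,\dots,\lambda_k>0$ and any real vectors $\bb_1,\dots,\bb_k$ with $\sum_n\bb_n\otimes\bb_n\le\W$. We look for a conductor in $\Omega$ that has these data in \eq{D}.

The first step is to find suitable current patterns. Let $B$ be the $3\times k$ matrix with columns $\W^{-1/2}\bb_n$. By assumption $BB^T\le1$, and hence $B^TB\le1$. The matrix $1-B^TB$ is therefore a Gram matrix. The orthogonal complement of the currents $\C_\m$ in ${\cal H}$ has infinite dimension, so it contains elements ${\bf v}_n$ with
\begin{equation}
L({\bf v}_n,{\bf v}_{n'})=\delta_{nn'}-\bb_n\cdot\W^{-1}\bb_{n'}\,.
\end{equation}
The currents ${\bf j}_n=\C_{\W^{-1}\bb_n}+{\bf v}_n$ then satisfy
\begin{equation}
\label{targets}
L({\bf j}_n,{\bf j}_{n'})=\delta_{nn'}\,,\qquad\bb[{\bf j}_n]=\bb_n\,.
\end{equation}

The second step is to make these overlapping patterns into relaxation modes. We use the idea, familiar from coil design \cite{peeren_03}, that a single wire with many turns forces the current to follow a prescribed pattern. In Appendix \ref{wires} we construct $k$ disjoint closed wires in $\Omega$, each with a uniform scalar conductivity, whose currents approximate the ${\bf j}_n$. Their resistances set the $\lambda_n$. We prove there that all other eddy currents in the wires become negligible, so that $\D(\omega)$ converges to the prescribed sum, uniformly in any band $0<\omega_1\le\omega\le\omega_2$.

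Now consider the functions
\begin{equation}
\label{all}
\D(\omega)=\int_0^\infty\frac{\lambda\omega}{\lambda^2+\omega^2}\,d\bm\nu(\lambda)\,,
\qquad\int_0^\infty d\bm\nu\le\W\,,
\end{equation}
where $\bm\nu$ is a measure whose values are real positive semidefinite tensors. Each of them is a limit of the finite sums just realized. Conversely, every conductor has this form by Eqs.~(\ref{D}) and (\ref{sum}). So does every pointwise limit of such spectra, by Helly's selection theorem, because the kernel vanishes at $\lambda=0$ and $\lambda=\infty$. We have thus arrived at our main result.

{\it A tensor function $\D(\omega)$ is the spectrum of an Ohmic conductor in $\Omega$, or a limit of such spectra, if and only if it has the form (\ref{all}).}

In particular, we may put the whole weight $\W$ at $\lambda=\omega$. The right-hand side of \eq{ceiling} is therefore the exact supremum of the rate, for every region, frequency, and transition moment.

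The result also settles how the lifetime can depend on the skin depth. If all conductivities in a given body are scaled together, the $\bb_n$ are unchanged and $\lambda_n\propto\delta^2$. By \eq{D} the rate vanishes as $\delta\to0$ and as $\delta\to\infty$, so the lifetime always has a minimum, as proposed in Ref.~\cite{rekdal_04}. Moreover,
\begin{equation}
\label{area}
\int_0^\infty\frac{d\delta}{\delta}\,\D=\frac\pi4\sum_n\bb_n\otimes\bb_n
\end{equation}
depends only on the shape of the body. The minimum need not be unique, however. Well-separated $\lambda_n$ of equal weight produce as many minima as we please.

\section{The spin flip rate near a planar chip and a layered wire}
\label{chip}

Let $\Omega$ be the half-space $z<0$, with the atom at height $d$. The image dipole lies at a distance $2d$ and has its normal component reversed. Hence $\W$ is diagonal, with
\begin{equation}
\label{Wplane}
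W_\perp=2W_\parallel=\frac{\mu_0}{16\pi d^3}\,.
\end{equation}
The response of the filled half-space is the usual integral over the transverse wave number $u/2d$ \cite{henkel_99},
\begin{equation}
\label{slab}
\X_0(s)=\W\int_0^\infty\!du\,\frac{u^2e^{-u}}{2}\,
\frac{\sqrt{u^2+4\mu_0\sigma_0sd^2}-u}{\sqrt{u^2+4\mu_0\sigma_0sd^2}+u}\,.
\end{equation}
At small $s$ the last factor is $\mu_0\sigma_0sd^2/u^2$. With $\delta^2=2/\mu_0\sigma_0\omega$, \eq{y} therefore gives $y=d^2/\delta^2$ for every orientation of the dipole.

For the $^{87}$Rb transition $|2,2\rangle\to|2,1\rangle$ and $g_S=2$ one has $\bm\mu^*\cdot\W\bm\mu=\mu_B^2(W_{11}+W_{22})/4$, where the axes 1 and 2 are perpendicular to the bias field \cite{rekdal_04}. We take this field parallel to the surface. The ceiling (\ref{ceiling}) then corresponds to the lifetime
\begin{equation}
\label{tau0}
\tau_0=\frac{128\pi\hbar\,d^3}{3\mu_0\mu_B^2\,(\overline n_{\rm th}+1)}\,.
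\end{equation}
If $\delta$ is the smallest skin depth on the chip, \eq{closed} shows that $\tau=1/\Gamma$ obeys
\begin{equation}
\label{tau}
\tau\ge\tau_0\times
\begin{cases}
\dfrac12\Big(\dfrac{\delta^2}{d^2}+\dfrac{d^2}{\delta^2}\Big)\,,&\delta\ge d\,,\\[2ex]
1\,,&\delta\le d\,,
\end{cases}
\end{equation}
for any arrangement of wires, films, and vias below the surface.

In this geometry the ceiling can be reached without coils. Consider a thin sheet at $z=0$ carrying the surface current $\nabla\psi\times{\bf e}_z$. Its magnetic scalar potential is $\pm\psi/2$ on the two faces, and its normal field there is $\mu_0|\nabla|\psi/2$, where $|\nabla|$ multiplies each Fourier component by its wave number. Let the sheet resistances for radial and azimuthal flow be ${\cal R}_\rho(\rho)$ and ${\cal R}_\phi(\rho)$, in polar coordinates centered below the atom. By Faraday's law a mode satisfies
\begin{equation}
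\label{sheet}
-\frac1\rho\partial_\rho(\rho{\cal R}_\phi\partial_\rho\psi)
-\frac{{\cal R}_\rho}{\rho^2}\partial_\phi^2\psi
=\frac{\mu_0\lambda}{2}|\nabla|\psi\,.
\end{equation}
The screening current cancels the scalar potential of the dipole below the sheet. With $v=\rho^2+d^2$, its stream function is thus proportional to
\begin{equation}
\psi_\perp=d\,v^{-3/2}\quad\text{or}\quad\psi_\parallel=\rho\cos\phi\;v^{-3/2}\,.
\end{equation}
Both are harmonic in the three variables $(\rho,\phi,d)$ and decay with $d$, so $|\nabla|\psi=-\partial_d\psi$. We now choose
\begin{equation}
\label{film}
{\cal R}_\rho={\cal R}_0\,,\qquad{\cal R}_\phi={\cal R}_0\,(1+\rho^2/d^2)\,.
\end{equation}
For $\psi_\perp$ the left-hand side of \eq{sheet} becomes
\begin{equation}
\frac{3{\cal R}_0}{d}\,\frac{2d^2-\rho^2}{v^{5/2}}
=-\frac{3{\cal R}_0}{d}\,\partial_d\psi_\perp\,,
\end{equation}
and for $\psi_\parallel$ it becomes
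\begin{equation}
{\cal R}_0\cos\phi\;\frac{(8\rho^2-d^2)+v}{\rho\,v^{5/2}}
=-\frac{3{\cal R}_0}{d}\,\partial_d\psi_\parallel\,.
\end{equation}
Every $\C_\m$ is therefore a mode, with the common rate $\lambda=6{\cal R}_0/\mu_0d$. Equation (\ref{weak}) is solved by $\J=-s\C_\m/(s+\lambda)$, and $\X(s)=\W s/(s+\lambda)$. For ${\cal R}_0=\mu_0\omega d/6$ the film (\ref{film}) has $\D(\omega)=\W/2$ exactly, for all orientations at once.

A uniform film comes close to this. Its modes have $\lambda=u{\cal R}/\mu_0d$ and carry the weight $u^2e^{-u}/2$ of \eq{slab}, for which $\langle u\rangle=3$ and $\langle1/u\rangle=1/2$. At ${\cal R}=\mu_0\omega d/\sqrt6$, Jensen's inequality gives
\begin{equation}
\label{uniform}
\D\ge\frac{\W}{\langle\lambda/\omega+\omega/\lambda\rangle}=\frac{\W}{\sqrt6}\,,
\end{equation}
which is more than $81\%$ of the ceiling.

Next let $\Omega$ be a cylinder of radius $a_2$, with the atom at $\rho=a_2+d$ and the bias field along the axis, as in Refs.~\cite{jones_03,rekdal_04}. Here $\W=\mu_0\nabla\otimes\nabla'g$ at ${\bf r}={\bf r}'={\bf r}_A$, where $g$ is the scattering part of the Laplace Green function with vanishing normal derivative on the cylinder. In the cylindrical expansion of $1/4\pi|{\bf r}-{\bf r}'|$ \cite{jackson}, this boundary condition adds to each $I_n(h\rho)$ the term $-K_n(h\rho)I_n'(ha_2)/K_n'(ha_2)$. It follows that
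\begin{align}
\label{Wwire}
W_{11}+W_{22}={}&\frac{\mu_0}{2\pi^2}\sum_{n=-\infty}^\infty\int_0^\infty dh\,
\frac{I_n'(ha_2)}{|K_n'(ha_2)|}\nonumber\\
&\times\Big[h^2K_n'(h\rho)^2+\frac{n^2}{\rho^2}K_n(h\rho)^2\Big].
\end{align}
Through \eq{ceiling}, this gives the exact supremum of the rate over all internal structures of the wire. For the 2-layer wire of Ref.~\cite{rekdal_04} the sum rule (\ref{sum}) is an equality. Changing the core radius or either skin depth, or adding further layers, only moves noise from one frequency to another.

Finally, the metal may surround the atom, leaving an empty sphere of radius $d$. The image field is then uniform and cancels the radial field of the dipole on the sphere, so $\W=\mu_0\bm U/2\pi d^3$. The largest rate that any conductor at distance $d$ can induce is thus $\frac32(c/\omega d)^3$ times the free-space rate at the same temperature.

\section{Retardation and resonances}
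\label{maxwell}

A tuned circuit can exceed the ceiling (\ref{ceiling}), because its capacitance cancels its inductance. We now show that this is possible only in a narrow band. We use the full Maxwell equations and allow any passive, causal permittivity $\varepsilon({\bf r},\omega)$ in $z<0$. The argument combines a bound at imaginary frequency, of the kind known for Casimir-Polder forces \cite{venkataram_20}, with a window function as in Ref.~\cite{shim_19}.

For real $s>0$ we have $\varepsilon({\bf r},is)\ge1$. In the gauge ${\bf E}=-s\A$ the induced current is $\J=-s^2\varepsilon_0(\varepsilon-1)\A$, with $\A=\A_\m+\mu_0\bm G^0\J$. The operator $\bm G^0=(\nabla\times\nabla\times{}+s^2/c^2)^{-1}$ is positive, and so is the form $L_s(\J',\J)=\mu_0\int\J'\cdot\bm G^0\J$. By reciprocity,
\begin{align}
\label{pos}
\m\cdot\X(s)\m&=-\int d^3{\bf r}\;\J\cdot\A_\m\nonumber\\
&=L_s(\J,\J)+s^2\varepsilon_0\int d^3{\bf r}\,(\varepsilon-1)\A^2\,.
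\end{align}
Let $\J_0$ be the current induced on a perfectly conducting plane at $z=0$, and $\W_s$ the corresponding response. This current generates the potential $-\A_\m$ in $z<0$. Hence $L_s(\J_0,\J_0)=\m\cdot\W_s\m$ and $L_s(\J_0,\J)=\m\cdot\X\m$. Since $L_s(\J,\J)\le\m\cdot\X\m$ by \eq{pos}, the Schwarz inequality gives
\begin{equation}
\label{imag}
0\le\X(s)\le\W_s\,.
\end{equation}
With $q=2sd/c$, the retarded field of the image dipole multiplies $W_\perp$ by $(1+q)e^{-q}$ and $W_\parallel$ by $(1+q+q^2)e^{-q}$. Therefore $\W_s\le(1+q^2/2)\W$.

For $0<s_1<s_2$ we introduce the window
\begin{equation}
w(\omega)=\frac{s_1^2s_2^2}{(s_1^2+\omega^2)(s_2^2+\omega^2)}\,.
\end{equation}
Causality makes $\X(-i\omega)$ analytic in the upper half-plane. We make the usual assumption that matter becomes transparent at high frequency, of which we need only $\X=o(|\omega|^4)$. Closing the contour for $w\X/\omega$ and adding the elementary free-space integral, we find
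\begin{align}
\frac2\pi\int_0^\infty\frac{d\omega}{\omega}\,w\,(\D+\D^0)
={}&\frac{s_2^2\X(s_1)-s_1^2\X(s_2)}{s_2^2-s_1^2}-\X(0)\nonumber\\
&+\frac{\mu_0s_1^2s_2^2\,\bm U}{6\pi c^3(s_1+s_2)}\,.
\end{align}
By \eq{imag}, dropping $\X(s_2)$ and $\X(0)$ can only increase the right-hand side. By passivity, $\D+\D^0\ge0$, so the integral may be cut off at any frequency $\omega_c$.

We put $\eta=\omega_cd/c$ and choose $s_2=c/d$ and $s_1^2=\eta s_2^2$. Then $1/w\le(1+\eta)(1+\eta^2)$ below $\omega_c$, while $\X(s_1)\le(1+2\eta)\W$ and the free-space term is at most $16\eta\W/3$. The truncated integral, without the window, is thus at most $\W$ times
\begin{equation}
(1+\eta)(1+\eta^2)\Big[\frac{1+2\eta}{1-\eta}+\frac{16\eta}{3}\Big].
\end{equation}
This function is convex, equals 1 at $\eta=0$, and is less than $2.1$ at $\eta=0.1$. For $\omega_cd/c\le0.1$ we conclude that
\begin{equation}
\label{full}
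\frac2\pi\int_0^{\omega_c}\frac{d\omega}{\omega}\,(\D+\D^0)
\le\Big(1+11\,\frac{\omega_cd}{c}\Big)\W\,.
\end{equation}
The leading term is the one attained by a metal slab in \eq{sum}. In particular, the frequencies below $\omega_c$ at which a chip exceeds the ceiling (\ref{ceiling}) by a factor $F$ or more occupy a range of $\ln\omega$ no larger than $\pi(1+11\eta)/F$.

\section{Numerical examples}
\label{numbers}

We evaluate the closed formulas above for the parameters $\omega/2\pi=560$~kHz, $T=300$~K, and $d=50\,\mu$m used in Ref.~\cite{rekdal_04}. They give $\overline n_{\rm th}=1.12\times10^7$ and $\tau_0=1.46$~s.

For comparison, the absorption limit of Ref.~\cite{miller_16} reads $\m\cdot\D\m\le\omega\sigma_0\int_\Omega|\A_\m|^2$ for an Ohmic metal. With the near field of the dipole, the right-hand side is $yW_\perp$ for normal and $3yW_\parallel$ for parallel orientation, so that
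\begin{equation}
\label{old}
\tau\ge\frac{3\delta^2}{10\,d^2}\,\tau_0\,.
\end{equation}
That limit also covers resonant structures. Within the eddy-current regime, \eq{tau} is stronger at every skin depth, by the factor $5(1+y^2)/3$ for $y\le1$ and $10y/3$ for $y\ge1$. Table \ref{table} shows some values.

\begin{table}[ht]
\caption{Guaranteed lifetime $50\,\mu$m above an arbitrary planar chip whose smallest skin depth is $\delta$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
$\delta$ ($\mu$m)&\eq{tau}&\eq{old}\\
\hline
110 (Al)&3.70 s&2.13 s\\
85 (Cu)&2.37 s&1.27 s\\
50&1.46 s&0.44 s\\
5&1.46 s&0.0044 s
\end{tabular}
\end{ruledtabular}
\end{table}

Rekdal {\it et al.} obtained $8.2$~s above a solid aluminium slab. The first row shows that no patterning of that slab can shorten the lifetime by more than a factor of about $2.2$. The second row covers every structure of copper and aluminium, including their wire. The last row represents a pure, cold metal as far as the skin depth is concerned; at a temperature $T$ its entries are multiplied by $300\,{\rm K}/T$.

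When $\delta\ll d$, patterning matters much more. A thick slab then has $\D\simeq(3\delta/2d)\W$ by \eq{slab}, far below the ceiling. The film of \eq{uniform}, made of the same metal, has thickness $1.22\,\delta^2/d$ and gives a lifetime between $1.46$~s and $1.80$~s. Thinning a good conductor can thus shorten the lifetime, in line with the film calculations of Ref.~\cite{scheel_05}, and this simple film is already nearly the worst of all chips.

Retardation has little effect on the integrated bound. For a band extending to $1$~GHz, the correction in \eq{full} is $1.2\%$.

\section{Conclusions}
\label{conclusions}

We have characterized all spin-flip spectra of non-magnetic Ohmic conductors confined to a given region, in the eddy-current approximation. They are the superpositions (\ref{all}), with total weight limited by the image tensor of the region. The largest rate at a given frequency is \eq{ceiling}. It is approached by closed wires in any region and is attained by the film (\ref{film}) on a planar chip. If displacement currents matter, the single-frequency ceiling can fail, but the integrated bound (\ref{full}) remains.

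For chip design, \eq{tau} guarantees a lifetime from just the trap height, the frequency, the temperature, and the best conductor used. It gives the condition $\delta\simeq d$ a meaning for every layout, as the point beyond which poorer conductors are certain to keep the rate below the ceiling. This bound is asymptotically exact for large and for small $\delta/d$. We have not determined the exact optimum at intermediate $\delta/d$, since our construction places no upper limit on the conductivity.

\appendix

\section{Construction of the wires}
\label{wires}

We are given currents ${\bf j}_1,\dots,{\bf j}_k\in{\cal H}$ obeying \eq{targets} and rates $\lambda_n>0$. We approximate each current first by smeared loops, then by disjoint bundles, and then by one wire. The ordinary square-integral norm is denoted by $\|\cdot\|_2$.

{\it Smeared loops.} Let $\varphi_\epsilon$ be a smooth radial probability density supported in a ball of radius $\epsilon$. Let $\Omega_\epsilon$ be the set of points of $\Omega$ farther than $\epsilon$ from its boundary. We identify a smooth simple closed curve $\gamma$ in $\Omega_\epsilon$ with the unit current along it, and call the convolution $\varphi_\epsilon*\gamma$ a smeared loop.

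Suppose that ${\bf F}\in{\cal H}$ is orthogonal to all smeared loops. Then $\varphi_\epsilon*\A[{\bf F}]$ has no circulation in $\Omega_\epsilon$ and is a gradient there. Hence $L({\bf F},\varphi_\epsilon*\J)=0$ for every smooth divergence-free $\J$ of compact support in $\Omega_\epsilon$. Letting $\epsilon\to0$ gives $L({\bf F},\J)=0$. On a bounded Lipschitz domain, smooth divergence-free fields of compact support are dense among the admissible currents in the norm $\|\cdot\|_2$ \cite{temam}, and therefore in $\|\cdot\|$. Thus ${\bf F}=0$. Each ${\bf j}_n$ can consequently be approximated by a finite sum $\sum_\alpha c_\alpha\varphi_\alpha*\gamma_\alpha$, and by orienting the curves we make $c_\alpha>0$.

{\it Disjoint bundles.} Give each curve a smooth periodic normal frame ${\bf n}_1,{\bf n}_2$. Define its bundle as the average of the unit currents along $\gamma+\xi_1{\bf n}_1+\xi_2{\bf n}_2$ over the square $|\xi_1|,|\xi_2|\le\beta$. The current density is $O(\beta^{-2})$ and lies within $2\beta$ of the curve, so the self-inductance is $O(|\ln\beta|)$.

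Take a large integer $M$ and $\beta=M^{-3}$, in units of $d$. For each $\alpha$, make $\lfloor c_\alpha M\rfloor$ copies of the bundle, each carrying the current $1/M$. Translate them by independent random vectors with density $\varphi_\alpha$. For large $M$ they all lie in $\Omega$, and their expected total current tends to $\sum_\alpha c_\alpha\varphi_\alpha*\gamma_\alpha$. By independence, the mean-square deviation from the expectation, in the norm $\|\cdot\|$, is $O(M^{-1}\ln M)$.

Two copies, belonging to the same or to different ${\bf j}_n$, can touch only if their relative translation is within $4\beta$ of the set of differences between points of the two curves. That set is a smooth image of a two-dimensional torus, so this neighborhood has volume $O(\beta)$. The relative translation has a bounded density. The probability that any two copies touch is therefore $O(M^2\beta)=O(1/M)$. By Markov's inequality there is a choice of translations for which all bundles are disjoint and all $k$ currents are approximated as well as we wish. We fix this choice and $M$.

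{\it Winding.} Let $N=p^2$ with $p$ even. Place a regular $p\times p$ grid in the cross-section of each bundle, and choose a closed tour that visits every grid point once by nearest-neighbor steps. Wind a curve $N$ times around the bundle, moving smoothly from one grid point to the next on each turn, with the same timing on every turn. The result is a closed coil whose strands are separated by at least a constant times $1/p$.

Open the coils belonging to ${\bf j}_n$ at outer turns and connect them in series, preserving their senses of circulation. The connections are pairs of leads, with spacing of order $1/p$, that follow fixed disjoint arcs outside the bundles. Such arcs exist because removing finitely many disjoint solid tori leaves $\Omega$ connected. All bends are rounded on the scale $1/p$.

We now have one closed curve of length $\ell_n=O(N)$ for each $n$. Let $a$ be a sufficiently small constant times $1/p$. Then the curvature is at most $1/2a$ and all normal discs of radius $2a$ are disjoint. The $n$th wire is the tube of radius $a$ around the $n$th curve.

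Let ${\bf t}$ be the unit tangent. The uniform unit current ${\bf e}_n={\bf t}/\pi a^2$ is admissible in the wire, and we put ${\bf u}_n={\bf e}_n/MN$. As $N\to\infty$, the integral of ${\bf u}_n$ against a smooth field becomes a Riemann sum for that of the bundle current, and the leads contribute $O(1/N)$. Also, $\|{\bf u}_n\|_2^2=\ell_n/\pi a^2M^2N^2$ stays bounded. Thus ${\bf u}_n$ converges weakly to the bundle current, and since $L$ is compact it converges in the norm $\|\cdot\|$.

{\it Eddy currents within a wire.} Write the points of one wire as ${\bf r}=\gamma(\zeta)+\bm\xi$, where $\zeta$ is the arc length and $\bm\xi\perp{\bf t}$. Then $\nabla\zeta={\bf t}/g$, where the Jacobian $g=1-\bm\xi\cdot d{\bf t}/d\zeta$ lies between $1/2$ and $3/2$. An admissible $\J$ carries the total current $I=\ell^{-1}\int\J\cdot\nabla\zeta$. The remainder $\J'=\J-I{\bf e}$ carries none, and the Schwarz inequality gives $\|\J'\|_2\le3\|\J\|_2$.

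Let $\A=\A[\J']$, let $\bar\A(\zeta)$ be its mean over the cross-section, and set
\begin{equation}
f({\bf r})=\int_0^\zeta d\zeta'\,\bar\A\cdot{\bf t}+\bar\A(\zeta)\cdot\bm\xi\,.
\end{equation}
This function is single-valued up to a multiple of $\zeta$, so $\int\J'\cdot\nabla f=0$. Differentiation gives
\begin{equation}
\A-\nabla f=(\A-\bar\A)-\Big(\frac{d\bar\A}{d\zeta}\cdot\bm\xi\Big)\nabla\zeta\,.
\end{equation}
We bound the first term by the Poincar\'e inequality on a disc. In the second, $d\bar\A/d\zeta$ is the cross-sectional mean of $g({\bf t}\cdot\nabla)\A$. Within the wire, therefore, $\|\A-\nabla f\|_2\le\kappa a\|\nabla\A\|_2$, with a numerical constant $\kappa$. Over all space $\|\nabla\A\|_2^2=\mu_0\|\J'\|^2$, and hence
\begin{equation}
\|\J'\|^2=\int\J'\cdot(\A-\nabla f)\le\kappa a\sqrt{\mu_0}\,\|\J'\|_2\|\J'\|\,.
\end{equation}
For a wire of uniform conductivity $\sigma$ this means
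\begin{equation}
\label{thin}
\|\J-I{\bf e}\|^2\le9\kappa^2\mu_0\sigma a^2\,R(\J,\J)\,.
\end{equation}

{\it The limiting response.} The dc resistance of a wire is the minimum of $R(\J,\J)$ at $I=1$. We choose the conductivity $\sigma_n$ so that this resistance is $\lambda_nM^2N^2$. The trial current ${\bf e}_n$ shows that it is at most $\ell_n/\sigma_n\pi a^2$, so $\sigma_na^2=O(1/N)$. For a current $\J$ on the whole system of wires, put $x_n=MNI_n$. Then
\begin{align}
\label{est1}
R(\J,\J)&\ge\sum_n\lambda_nx_n^2\,,\\
\label{est2}
\Big\|\J-\sum_nx_n{\bf u}_n\Big\|^2&\le O(1/N)\,R(\J,\J)\,,
\end{align}
where the first relation is an equality for dc current distributions and the second follows from \eq{thin}.

We now take a sequence of constructions with ${\bf u}_n\to{\bf j}_n$, choosing $N$ last and so large that the coefficient in \eq{est2} tends to zero. The maximizer in \eq{var} satisfies $\|\J\|^2+R(\J,\J)/s=\m\cdot\X\m\le\m\cdot\W\m$. Its resistance form and its $x_n$ therefore stay bounded, and Eqs.~(\ref{est1}) and (\ref{est2}) bound the maximum from above. The dc distributions, used as trial currents, give the matching bound from below. With \eq{targets} we obtain
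\begin{align}
\m\cdot\X(s)\m&\to\max_{x_1,\dots,x_k}\sum_n
\Big[2x_n\m\cdot\bb_n-\Big(1+\frac{\lambda_n}{s}\Big)x_n^2\Big]\nonumber\\
&=\sum_n\frac{s}{s+\lambda_n}\,(\m\cdot\bb_n)^2
\end{align}
for every real $s>0$. By Eqs.~(\ref{chi}) and (\ref{sum}), the responses in the sequence are analytic and locally uniformly bounded in the plane cut along $s\le0$. Vitali's theorem extends the convergence to compact subsets of that domain. These include the segments $s=-i\omega$ with $\omega_1\le\omega\le\omega_2$, which completes the proof.

\end{document}
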